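\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{On colourings and frame functions of rational spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kochen--Specker colouring of the rational unit sphere of $\Q^n$ selects exactly one vector from every rational orthonormal basis. Godsil and Zaks found such a colouring for $n=3$ by a parity argument, which stops working at $n=5$. We show that the rational unit sphere of $\Q^5$ can nevertheless be coloured with five colours so that orthogonal vectors get different colours, and that a Kochen--Specker colouring exists if and only if $n\le5$. Over $\Q(i)$ the corresponding condition is $n\le3$. For every $n\ge6$ we prove that Gleason's theorem holds on the rational unit sphere: a bounded function having the same sum over all rational orthonormal bases is the restriction of a quadratic form.
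\end{abstract}

\keywords{Sums of squares, rational spheres, Kochen--Specker colourings, Gleason's theorem}
\subjclass[2020]{Primary 11E12; Secondary 05C15, 11E25, 11E95, 81P13}
\maketitle

\section{Introduction}

For $F=\Q,\R$ we give $F^n$ the usual inner product, and for $F=\Q(i)$ the usual Hermitian product. Let $S_n(F)$ be the set of unit vectors of $F^n$. Thus
$$S_n(\Q)=\{x\in\Q^n:\ x_1^2+\cdots+x_n^2=1\}.$$
An orthonormal basis is called a \emph{frame}. A function $f:S_n(F)\to\R$ is a \emph{frame function of weight} $W$ if
$$f(e_1)+\cdots+f(e_n)=W$$
for every frame $e_1,\ldots,e_n$ of $F^n$. Any real quadratic form restricts to a frame function on $S_n(\Q)$, whose weight is its trace. A frame function of weight $1$ with values in $\{0,1\}$ is a \emph{Kochen--Specker colouring}. By an \emph{$n$-colouring} of $S_n(F)$ we mean a colouring with $n$ colours in which orthogonal vectors have different colours. The characteristic function of any one colour is then a Kochen--Specker colouring.

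In 1957 Gleason \cite{G} proved that for $n\ge3$ every nonnegative frame function on $S_n(\R)$ is the restriction of a quadratic form. In particular $S_n(\R)$ has no Kochen--Specker colouring, and Kochen and Specker \cite{KS} showed that finitely many vectors already exclude one. In 1988 Godsil and Zaks \cite{GZ}, building on work of Hales and Straus \cite{HS}, discovered that $S_3(\Q)$ has a $3$-colouring. Meyer \cite{M} used it to argue that measurements of finite precision escape the Kochen--Specker theorem. Kent \cite{K} and Clifton and Kent \cite{CK} then constructed dense colourable sets in all dimensions, but their sets are not the rational spheres. For further work on the rational case, including higher dimensions, see Havlicek, Krenn, Summhammer and Svozil \cite{HKSS}.

A vector of $S_3(\Q)$ has odd denominator and exactly one odd numerator, and the position of that numerator is its colour. In dimension four the denominator may be even, but it is never divisible by $4$, so the idea still applies. In dimension five every power of $2$ occurs as a denominator, and the vectors cannot be reduced modulo $2$. As far as we know, the colourability of $S_5(\Q)$ had not been decided. Our first theorem decides it.

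\begin{theorem}\label{T1}
{\rm (i)} The sphere $S_5(\Q)$ has a $5$-colouring. In fact it has $2^{\aleph_0}$ such colourings in which every colour is dense in $S_5(\R)$.

{\rm (ii)} For $n\le5$ the sphere $S_n(\Q)$ has an $n$-colouring. For $n\ge6$ it has no Kochen--Specker colouring.
\end{theorem}

\begin{remark}
We actually colour the unit sphere of $\Q_2^5$. Hence a $5$-colouring exists over every field that embeds in $\Q_2$, for example $\Q(\sqrt{17})$.
\end{remark}

Quantum mechanics uses complex spaces, and the same proof applies to them.

\begin{theorem}\label{T2}
For $n\le3$ the sphere $S_n(\Q(i))$ has an $n$-colouring. For $n\ge4$ it has no Kochen--Specker colouring.
\end{theorem}

By Theorem \ref{T1}, Gleason's theorem is false on $S_n(\Q)$ for $n=3,4,5$. We prove that these are the only exceptions.

\begin{theorem}\label{T3}
Let $n\ge6$. Every bounded frame function on $S_n(\Q)$ is the restriction of a real quadratic form. In particular, every nonnegative frame function of weight $1$ on $S_n(\Q)$ has the form $x\mapsto x\cdot\rho x$, where $\rho$ is a positive semidefinite real symmetric matrix of trace $1$.
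\end{theorem}

\begin{remark}
(a) The function in Theorem \ref{T3} is given only on rational vectors of length one. Gleason's reduction to dimension three is therefore unavailable: a rational subspace need not have a rational frame, and if it has one and its dimension is $3$, $4$ or $5$, the conclusion is false there.

(b) The dividing line comes from the prime $2$. The orthogonal complement of a unit vector in $\Q_2^n$ is anisotropic precisely when $n\le5$.

(c) We do not determine the least number of colours needed for $S_n(\Q)$ when $n\ge6$, and we do not treat the analogue of Theorem \ref{T3} over $\Q(i)$.
\end{remark}

We use Witt's extension theorem freely, for both quadratic and Hermitian forms. It implies that every orthonormal set extends to a frame.

Theorems \ref{T1} and \ref{T2} are proved in Section 2. In Section 3 we establish an identity for frame functions on $S_6(\Q)$, and in Section 4 we deduce Theorem \ref{T3} from it.

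\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We treat the following two cases together:
$$(K,\OO,\pi,\nu)=(\Q_2,\Z_2,2,4)\quad\text{or}\quad(\Q_2(i),\Z_2[i],1+i,2).$$
A bar denotes the identity in the first case and conjugation in the second, and $\langle x,y\rangle=\sum_j x_j\bar y_j$. In both cases $\pi\bar\pi=\nu$ and $\OO/\pi\OO$ has two elements. We call the units of $\OO$ \emph{odd}. If $\alpha$ is odd then $\alpha\bar\alpha\equiv1\pmod{2\nu}$. So, if $y\in\OO^m$ has exactly $r$ odd coordinates, then
\begin{equation}\label{par}
\langle y,y\rangle\equiv r\pmod\nu,\qquad\text{and}\qquad\langle y,y\rangle\equiv r\pmod{2\nu}\ \text{ when }r=m.
\end{equation}

\begin{lemma}\label{L21}
Let $x\in K^\nu$.

{\rm (i)} If $\langle x,x\rangle\in\Z_2$, then either $x\in\OO^\nu$ or all coordinates of $\pi x$ are odd.

{\rm (ii)} If $\langle x,x\rangle\in2\nu\Z_2$, then $x\in\pi\OO^\nu$.
\end{lemma}

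\begin{proof}
We may assume $x\ne0$. Choose $k\in\Z$ so that $y=\pi^kx$ lies in $\OO^\nu$ and has an odd coordinate. Then $\langle y,y\rangle=\nu^k\langle x,x\rangle$. By \eqref{par}, this number is never divisible by $2\nu$, and it is divisible by $\nu$ only if all coordinates of $y$ are odd. In (i) this leaves $k\le0$, or $k=1$ with all coordinates odd. In (ii) it leaves $k<0$.
\end{proof}

Until the proofs of the two theorems, put $n=\nu+1$ and let $S$ be the set of unit vectors of $K^n$. A \emph{cubic lattice} is the $\OO$-span of a frame of $K^n$. A cubic lattice equals its dual, so none is properly contained in another. For $v,w\in S$ write $v\sim w$ if $\langle v,w\rangle$ is odd.

\begin{lemma}\label{L22}
The relation $\sim$ is an equivalence relation. If $M$ is spanned by the frame $e_1,\ldots,e_n$, then the class of $e_j$ is $S\cap(e_j+\pi M)$, and $S\cap M$ is the disjoint union of these $n$ classes.
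\end{lemma}

\begin{proof}
Suppose that $w\sim e_j$, and write $w=\alpha e_j+x$ with $\alpha$ odd and $x\perp e_j$. Then $\langle x,x\rangle=1-\alpha\bar\alpha\in2\nu\Z_2$. By Lemma \ref{L21}(ii) we get $x\in\pi M$, so $w\in e_j+\pi M$. Conversely, any two vectors of $e_j+\pi M$ have odd inner product. Every unit vector belongs to a frame, so $\sim$ is transitive and its classes are as stated.

Let $w\in S\cap M$ have $r$ odd coordinates in the given frame. The first congruence in \eqref{par} gives $r\in\{1,\nu+1\}$, and the second excludes $r=\nu+1$. Thus $w\in e_j+\pi M$ for exactly one $j$.
\end{proof}

Put $M_0=\OO^n$. The \emph{level} of a cubic lattice $M$ is the least $k\ge0$ with $\pi^kM\subseteq M_0$. Only $M_0$ has level $0$. Let $M$ have level $k$, and let $v\in S\cap M$. We call the class of $v$ \emph{new in} $M$ if $\pi^kv\notin\pi M_0$, and \emph{old in} $M$ otherwise. By Lemma \ref{L22} this does not depend on the choice of $v$ in its class. All $n$ classes in $M_0$ are new in $M_0$.

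\begin{lemma}\label{L23}
Let $M$ be a cubic lattice of level $k$.

{\rm (i)} If $k\ge1$, then exactly one class is old in $M$.

{\rm (ii)} If a class is new in $M$, then every other cubic lattice containing it has level greater than $k$.
\end{lemma}

\begin{proof}
(i) Let $e_1,\ldots,e_n$ be a frame spanning $M$, and let $A$ be the matrix with rows $\pi^ke_j$. Its entries lie in $\OO$, at least one is odd, and
$$A\bar A^T=\bar A^TA=\nu^kI.$$
By \eqref{par}, each row and each column has either $0$ or $\nu$ odd entries. Two different $\nu$-element subsets of an $n$-element set have $\nu-1$ common elements, and $\nu-1$ is odd. Since the rows are orthogonal, all rows that are nonzero modulo $\pi$ are therefore congruent to one vector $z$. A column in which $z$ is odd shows that there are exactly $\nu$ such rows. After renumbering we have
\begin{equation}\label{rows}
\pi^ke_1\equiv\cdots\equiv\pi^ke_\nu\equiv z\not\equiv0,\qquad\pi^ke_n\equiv0\pmod{\pi M_0}.
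\end{equation}

(ii) This is clear for $k=0$. Let $k\ge1$. We may assume \eqref{rows}, and that the class is that of $e_1$. Let $M'\ne M$ be a cubic lattice containing $e_1$, and take $x\in M'\setminus M$. Since $\langle x,e_1\rangle\in\OO$, we may subtract a multiple of $e_1$ and assume that $x\perp e_1$. As $\langle x,x\rangle\in\Z_2$, Lemma \ref{L21}(i) gives
$$\pi x=x_2e_2+\cdots+x_ne_n$$
with every $x_j$ odd. Hence $\pi^{k+1}x\equiv(\nu-1)z\not\equiv0\pmod{\pi M_0}$, and so $\pi^kx\notin M_0$.
\end{proof}

\begin{lemma}\label{L24}
The set $S$ has $2^{\aleph_0}$ different $n$-colourings that are constant on each class.
\end{lemma}

\begin{proof}
By Lemma \ref{L23}(ii), a class is new in at most one cubic lattice. If any class is new in none, give it colour $1$. Give the $n$ classes in $M_0$ different colours.

Let $k\ge1$, and suppose that we have coloured the classes that are new in lattices of level less than $k$. Let $M$ have level $k$. By Lemma \ref{L23}(ii), its old class is either new in a lattice of smaller level or new nowhere, so it has a colour already. Its $\nu$ new classes are new in no other lattice. Give them the remaining $\nu$ colours, in any order.

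In this way every class is coloured exactly once, and the $n$ classes in any cubic lattice have different colours. Two orthogonal unit vectors belong to a common frame, so we have an $n$-colouring.

The ordering may be chosen independently at each lattice, so it remains to see that there are infinitely many lattices. Let $M$ be spanned by $e_1,\ldots,e_n$, with the class of $e_1$ new. Apply $\pi^{-1}H$ to $e_2,\ldots,e_n$, where $H$ is a Hadamard matrix of order $\nu$. This gives a frame spanning a different lattice through $e_1$, whose level is greater by Lemma \ref{L23}(ii).
\end{proof}

\begin{remark}
Lemma \ref{L23} says that the incidence graph of classes and cubic lattices has no cycles. This reflects the fact that the isometry group of $K^n$ has rank one over $\Q_2$, so that its Bruhat--Tits building is a tree (see \cite{T}). We need no result from that theory.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}]
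(i) Restrict the colourings of Lemma \ref{L24}, with $K=\Q_2$, to $S_5(\Q)$. By stereographic projection and the density of $\Q$ in $\R\times\Q_2$, the set $S_5(\Q)$ is dense in $S_5(\R)\times S$. Every class is a nonempty open subset of $S$, so its rational points are dense in $S_5(\R)$. Hence every colour is dense, and different colourings have different restrictions.

(ii) Let $n<5$. The vectors of $S_5(\Q)$ orthogonal to the last $5-n$ standard basis vectors avoid $5-n$ of the colours. This gives an $n$-colouring of $S_n(\Q)$.

The assertion for $n\ge6$ follows from Theorem \ref{T3}, but it also has a short direct proof. Suppose that $f$ is a Kochen--Specker colouring, and let $e_1,\ldots,e_n$ be a frame with $f(e_1)=1$. Fix a three-element set $T\subset\{2,\ldots,6\}$ and a sign $\sigma$. The four vectors
$$\frac12\Big(e_1+\sum_{t\in T}\varepsilon_te_t\Big)\qquad\Big(\varepsilon_t=\pm1,\ \prod_{t\in T}\varepsilon_t=\sigma\Big)$$
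form a frame together with the $e_j$ for $j\notin T\cup\{1\}$. So exactly one of them has value $1$; call it $v(T,\sigma)$.

For $t\in T$ put $T'=\{t\}\cup(\{2,\ldots,6\}\setminus T)$. The vectors $v(T,\sigma)$ and $v(T',+)$ both have value $1$, so they are not orthogonal. Their supports meet in $\{1,t\}$, and hence their $t$-th coordinates agree. This holds for both signs $\sigma$ and all $t\in T$. Therefore $v(T,+)=v(T,-)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $n=3$ use Lemma \ref{L24} with $K=\Q_2(i)$, and for $n<3$ restrict as above.

For $n\ge4$ we use the $24$ rays of Peres \cite{P}, all of which contain unit vectors over $\Q(i)$. Suppose that $f$ is a Kochen--Specker colouring with $f(e_1)=1$. For each $j=2,3,4$, exactly one of $(e_1\pm e_j)/(1+i)$ has value $1$. Changing the sign of $e_j$ if necessary, we may assume that it is $(e_1+e_j)/(1+i)$. Each of the four vectors $(e_1\pm e_2\pm e_3\pm e_4)/2$ with an odd number of minus signs is orthogonal to one of these three vectors, and so has value $0$. Together with $e_5,\ldots,e_n$ they form a frame on which $f$ vanishes, a contradiction.
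\end{proof}

\section{An auxiliary theorem}

Throughout this section $f$ is a frame function on $S_6(\Q)$. Changing the sign of one vector in a frame shows that $f(-v)=f(v)$.

\begin{theorem}\label{T4}
There is a map $L:S_6(\Q)\to\R^6$ with the following properties.

{\rm (i)} $L(b)\cdot b=0$ and $|L(b)|\le5\sup|f|$ for all $b$.

{\rm (ii)} $L(a)\cdot b=L(b)\cdot a$ whenever $a\cdot b=0$.

{\rm (iii)} If $v,w\in S_6(\Q)$ and $v\cdot w=-1/8$, then $b=\frac23(v-w)$ is a unit vector and
$$f(v)-f(w)=\tfrac32\,L(b)\cdot(v+w).$$
\end{theorem}

In the next two lemmas we fix a frame $e_1,\ldots,e_6$ and take coordinates with respect to it.

\begin{lemma}\label{L32}
For each four-element set $I\subset\{1,\ldots,6\}$ there are unique real numbers $c_I$ and $\beta_{ij}(I\setminus\{i,j\})$, for $\{i,j\}\subset I$, such that
\begin{equation}\label{beta}
f\Big(\frac12\sum_{i\in I}\varepsilon_ie_i\Big)=c_I+\frac12\sum_{\{i,j\}\subset I}\beta_{ij}(I\setminus\{i,j\})\,\varepsilon_i\varepsilon_j
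\end{equation}
for all signs $\varepsilon_i$. If $\{i,j\},P,P'$ are disjoint pairs, then $\beta_{ij}(P)=\beta_{ij}(P')$.
\end{lemma}

\begin{proof}
The left side of \eqref{beta} is an even function on $\{\pm1\}^I$. Its expansion in characters therefore has the stated form, apart from a possible term $\gamma\prod_{i\in I}\varepsilon_i$. The eight sign patterns with $\prod\varepsilon_i=\sigma$ give a frame of the span of the $e_i$ $(i\in I)$, together with its negative. Summing over them, we get
$$8c_I+8\sigma\gamma=2\sum_{i\in I}f(e_i)\qquad(\sigma=\pm1).$$
Hence $\gamma=0$.

For either sign $\sigma$, the six vectors
$$\frac{e_1+\sigma e_2\pm(e_3+e_4)}2,\qquad\frac{e_1-\sigma e_2\pm(e_5+e_6)}2,\qquad\frac{e_3-e_4\pm(e_5-e_6)}2$$
form a frame. By \eqref{beta}, the sum of $f$ over this frame is $\sigma\big(\beta_{12}(\{3,4\})-\beta_{12}(\{5,6\})\big)$ plus a number independent of $\sigma$. This proves the last assertion.
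\end{proof}

Let $B_{ij}=B_{ji}$ be the mean of the six numbers $\beta_{ij}(P)$. By Lemma \ref{L32}, for every $k\notin\{i,j\}$ we have
\begin{equation}\label{mean}
B_{ij}=\frac13\sum_{l\notin\{i,j,k\}}\beta_{ij}(\{k,l\}).
\end{equation}
Also $|B_{ij}|\le2\sup|f|$ by \eqref{beta}.

\begin{lemma}\label{L33}
We have
$$f\Big(\frac{(3,1,1,1,2,0)}4\Big)-f\Big(\frac{(-3,1,1,1,2,0)}4\Big)=\frac34\,(B_{12}+B_{13}+B_{14}+2B_{15}).$$
\end{lemma}

\begin{proof}
If $f$ is a quadratic form with symmetric matrix $(t_{ij})$, then $B_{ij}=t_{ij}$ and the identity holds. Subtracting $2\sum_{i<j}B_{ij}x_ix_j$ from $f$, we may thus assume that all $B_{ij}$ are zero.

For $J\subseteq\{1,\ldots,6\}$ put
$$f_J(x)=\frac1{64}\sum_{\varepsilon\in\{\pm1\}^6}\Big(\prod_{j\in J}\varepsilon_j\Big)f(\varepsilon_1x_1,\ldots,\varepsilon_6x_6).$$
Then $f=\sum_Jf_J$, and $f_J=0$ when $|J|$ is odd. For $J\ne\emptyset$, the function $f_J$ is a frame function of weight $0$. It is odd in $x_j$ for $j\in J$ and even in the other coordinates. In particular, it vanishes when $x_j=0$ for some $j\in J$.

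Fix $J$. For distinct $i,j,k$, let $[i,j,k]$ be the value of $f_J$ at the vector with $3/4$ in position $i$, $2/4$ in position $j$, $0$ in position $k$, and $1/4$ elsewhere. The left side of the identity is twice the sum of the numbers $[1,5,6]$ over all $J$ containing $1$. So it suffices to prove that
$$[i,j,k]=0\qquad\text{whenever }|J|\in\{2,4\},\ i\in J,\ k\notin J.$$

Each of the following matrices satisfies $AA^T=16I$:
$$A_1=\begin{pmatrix}3&-1&-1&-1&2&0\\-1&3&-1&-1&2&0\\-1&-1&3&-1&2&0\\-1&-1&-1&3&2&0\\2&2&2&2&0&0\\0&0&0&0&0&4\end{pmatrix},\qquad
A_2=\begin{pmatrix}3&1&1&-1&2&0\\-1&-3&1&-1&2&0\\1&-1&1&3&0&2\\1&-1&-3&-1&0&2\\2&-2&0&0&-2&-2\\0&0&2&-2&-2&2\end{pmatrix},$$
$$A_3=\begin{pmatrix}3&1&1&-1&2&0\\1&-1&1&3&0&2\\1&1&2&0&-3&-1\\-1&3&0&2&1&-1\\2&0&-3&1&-1&-1\\0&2&-1&-1&-1&3\end{pmatrix}.$$
Thus $f_J$ sums to zero over the rows of each $A_m/4$. We write each resulting relation for one numbering of the indices. Since the columns may be permuted, it holds for every numbering.

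When $|J|=4$, Lemma \ref{L32} shows that $f_J$ vanishes at all vectors with four coordinates $\pm1/2$.

\medskip
\emph{Case} 1. $|J|=4$ and $j\in J$.

Take $J=\{1,2,3,5\}$. The matrix $A_2$ gives $[1,5,6]+[2,5,6]=0$. The same holds for any two of the three numbers $[i,5,6]$ with $i\in\{1,2,3\}$, so all three vanish.

\medskip
\emph{Case} 2. $|J|=4$ and $j\notin J$.

Take $J=\{1,2,3,4\}$. The matrix $A_3$ gives $[1,5,6]+[4,6,5]=0$. Hence $[i,5,6]=-[l,6,5]$ for all distinct $i,l\in J$, and so $[i,5,6]$ does not depend on $i\in J$. The matrix $A_1$ gives $\sum_{i\in J}[i,5,6]=0$, so these numbers vanish.

\medskip
Now let $|J|=2$. For distinct $k,l\notin J$, let $t_{kl}$ be the value of $f_J$ at the vector with $1/2$ in the positions $J\cup\{k,l\}$. If $J=\{p,q\}$, then $t_{kl}=\frac12\beta_{pq}(\{k,l\})$. Since $B_{pq}=0$, formula \eqref{mean} gives
\begin{equation}\label{tsum}
\sum_{l\notin J\cup\{k\}}t_{kl}=0\qquad(k\notin J).
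\end{equation}

\emph{Case} 3. $|J|=2$ and $j\in J$.

Take $J=\{1,5\}$. The matrix $A_2$ gives $[1,5,6]-[2,5,6]-t_{26}=0$. Thus $[l,5,6]=[1,5,6]-t_{l6}$ for $l=2,3,4$. By $A_1$ and \eqref{tsum},
$$[1,5,6]=[2,5,6]+[3,5,6]+[4,5,6]=3[1,5,6].$$
So $[1,5,6]=0$. We have also shown, for any two-element set $J$, that
\begin{equation}\label{c3}
[l,j,k]=-t_{lk}\qquad(j\in J;\ k,l\notin J).
\end{equation}

\emph{Case} 4. $|J|=2$ and $j\notin J$.

First take $J=\{1,3\}$. The matrix $A_3$ gives
$$[1,5,6]+[4,6,5]+[5,3,4]-[3,1,2]=0.$$
Here $[3,1,2]=0$ by Case 3, and $[5,3,4]=-t_{45}$ by \eqref{c3}. So, for any two-element set $J$,
\begin{equation}\label{c4}
[i,j,k]+[l,k,j]=t_{lj}\qquad(i\in J;\ j,k,l\notin J\text{ distinct}).
\end{equation}
In particular, $[i,j,k]$ is the same for both $i\in J$.

Now take $J=\{1,2\}$, and put $x=[1,5,6]=[2,5,6]$. The matrix $A_2$ gives
$$2x-[4,6,5]-[3,6,5]-t_{56}=0.$$
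By \eqref{c4} this says that $4x=t_{45}+t_{35}+t_{56}$. Hence $x=0$ by \eqref{tsum}.
\end{proof}

We shall need the following case of the strong approximation theorem for representations by quadratic forms (see \cite[104:3]{O}). It applies because a quadratic form in five variables is isotropic over $\Q_2$.

\begin{lemma}\label{L34}
Let $\Lambda$ be a positive definite $\Z$-lattice of rank $5$, and let $m$ be a positive integer. Suppose that for each odd prime $p$ we are given $y_p\in\Lambda\otimes\Z_p$ with $y_p\cdot y_p=m$. Let $q$ be an odd prime. Then there are vectors $y\in\Lambda\otimes\Z[1/2]$ with $y\cdot y=m$ that are arbitrarily close to $y_q$ in $\Lambda\otimes\Z_q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $b\in S_6(\Q)$ and put $V=b^\perp\subset\Q^6$. Given a frame $E=(e_1,\ldots,e_5)$ of $V$, set $e_6=b$ and define
$$L_E=\sum_{i=1}^5B_{i6}\,e_i.$$
We shall prove that $L_E$ does not depend on $E$.

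(a) By a \emph{move} we mean a permutation of $E$, a change of signs, or the replacement of $e_1,\ldots,e_4$ by the four vectors $(e_1\pm e_2\pm e_3\pm e_4)/2$ with an even number of minus signs. We claim that moves preserve $L_E$. This is clear for the first two kinds.

Let $R$ be the set of the $24$ vectors $\pm e_i\pm e_j$ with $1\le i<j\le4$. The third kind of move preserves both $R$ and $e_5$. For $r\in R$ put
$$G(r)=\frac14\sum\varepsilon\eta\,f\Big(\frac{\varepsilon r+\theta e_5+\eta b}2\Big),\qquad G'(r)=\frac14\sum\theta\eta\,f\Big(\frac{\varepsilon r+\theta e_5+\eta b}2\Big),$$
where the sums run over $\varepsilon,\theta,\eta\in\{\pm1\}$. If $r=\sigma e_i+\tau e_j$, then \eqref{beta} gives
$$G(r)=\sigma\beta_{i6}(\{j,5\})+\tau\beta_{j6}(\{i,5\}),\qquad G'(r)=\beta_{56}(\{i,j\}).$$
Using \eqref{mean} with $k=5$, we obtain
$$L_E=\frac1{12}\sum_{r\in R}G(r)\,r+\frac1{24}\sum_{r\in R}G'(r)\,e_5.$$
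The right side depends only on $R$, $e_5$ and $b$. This proves the claim.

(b) Let $y$ lie in the $\Z[1/2]$-span of $E$, with $y\cdot y=7$. We claim that
\begin{equation}\label{seven}
f\Big(\frac{3b+y}4\Big)-f\Big(\frac{-3b+y}4\Big)=\frac34\,L_E\cdot y.
\end{equation}
We clear the denominator of $y$ by a standard descent, which is also used in the synthesis of quantum circuits (see \cite{AGR}). Suppose that $y=2^{-k}\sum z_ie_i$, where $k\ge1$ and the integers $z_i$ are not all even. Since $4\mid\sum z_i^2$, exactly four of them are odd. After moves of the first two kinds we have $z_1\equiv\cdots\equiv z_4\equiv1\pmod4$. The third move replaces these by the even numbers $(z_1\pm z_2\pm z_3\pm z_4)/2$, and so lowers $k$.

After finitely many moves the coordinates of $y$ are integers. Apart from signs and order, they must be $1,1,1,2,0$. Now \eqref{seven} follows from (a) and Lemma \ref{L33}, applied with $b$ as the first vector of the frame.

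(c) Let $E'$ be the image of $E$ under a reflection of $V$, and let $\Lambda$ be the intersection of the $\Z$-spans of $E$ and $E'$. Then $\Lambda$ has rank $5$. It contains the fixed vectors of the reflection in the $\Z$-span of $E$, and these form a direct summand $N$ of rank $4$ of that span.

Let $p$ be an odd prime. Then $N/pN$ is a hyperplane in a nondegenerate five-dimensional quadratic space over $\mathbb F_p$, so the form has rank at least $3$ on it. Hence the equation $y\cdot y=7$ has a nonsingular solution in $N/pN$, also when $p=7$. By Hensel's lemma it has a solution in $\Lambda\otimes\Z_p$.

The permutations of $(\pm1,\pm1,\pm1,\pm2,0)$ include five linearly independent vectors. These lie in $\Lambda\otimes\Z_q$ for a large prime $q$. Approximating them by Lemma \ref{L34}, we obtain five linearly independent vectors $y\in\Lambda\otimes\Z[1/2]$ with $y\cdot y=7$. For each of them \eqref{seven} holds with both $E$ and $E'$, and its left side does not involve the frame. Therefore $L_E=L_{E'}$.

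Reflections generate the orthogonal group of $V$, so $L_E$ is independent of $E$. We call it $L(b)$.

(d) Property (i) holds because $|B_{i6}|\le2\sup|f|$ and $2\sqrt5<5$. For (ii), compute both sides in one frame containing $a$ and $b$.

In (iii) we have $|v-w|^2=9/4$ and $|v+w|^2=7/4$. So $b$ is a unit vector, and $y=2(v+w)$ is orthogonal to $b$ with $y\cdot y=7$. Moreover
$$v=\frac{3b+y}4,\qquad w=\frac{-3b+y}4.$$
By Witt's theorem, $y$ has coordinates $(1,1,1,2,0)$ in some frame of $b^\perp$. Thus \eqref{seven} applies and gives (iii).
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use two classical facts. A positive definite rational quadratic space of dimension at least four represents every positive rational number (see \cite[Chapter IV]{S}). Its rational unit vectors are therefore dense in its real unit sphere, by stereographic projection.

\begin{lemma}\label{L41}
Let $n\ge3$. Every uniformly continuous frame function on $S_n(\Q)$ is the restriction of a quadratic form.
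\end{lemma}

\begin{proof}
The function extends continuously to $S_n(\R)$. Every real orthogonal matrix is a product of reflections, and each reflection is a limit of rational ones. So the rational frames are dense among the real frames, and the extension is a frame function. After adding a constant it is nonnegative, and Gleason's theorem \cite{G} applies.
\end{proof}

\begin{lemma}\label{L42}
Let $f$ be a bounded frame function on $S_6(\Q)$. Then the map $L$ of Theorem \ref{T4} is uniformly continuous.
\end{lemma}

\begin{proof}
Put $C=5\sup|f|$, so that $|L(b)|\le C$ for all $b$. Suppose that rational unit vectors $b_j$ and $b_j'$ tend to the same $x\in S_6(\R)$, and that $L(b_j)\to\ell$ and $L(b_j')\to\ell'$. By compactness it suffices to show that $\ell=\ell'$. Both are orthogonal to $x$.

Let $a$ be a real unit vector orthogonal to $x$, and let $z\ne\pm x$ be a real unit vector orthogonal to $a$. Choose $c_j\in S_6(\Q)$ with $c_j\to z$ such that $L(c_j)$ has a limit $\ell''$. For large $j$ the spaces $\{b_j,c_j\}^\perp$ have dimension four, and they converge to $\{x,z\}^\perp$. Hence they contain rational unit vectors $a_j$ with $a_j\to a$. By Theorem \ref{T4}(ii),
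$$(L(b_j)-L(c_j))\cdot a_j=L(a_j)\cdot(b_j-c_j).$$
In the limit, $|(\ell-\ell'')\cdot a|\le C|x-z|$. The same bound holds for $\ell'$, so
$$|(\ell-\ell')\cdot a|\le2C|x-z|.$$
Letting $z\to x$, we get $(\ell-\ell')\cdot a=0$. As $a$ was any unit vector orthogonal to $x$, it follows that $\ell=\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $f$ be a bounded frame function on $S_n(\Q)$. By Lemma \ref{L41}, it suffices to prove that $f$ is uniformly continuous.

\medskip
\emph{Case} 1. $n=6$.

Let $v,v'\in S_6(\Q)$ with $c=v\cdot v'\ge0$. The vector
$$u=-\frac{v+v'}{8(1+c)}$$
satisfies $u\cdot v=u\cdot v'=-1/8$ and $u\cdot u=1/(32(1+c))<1$. The space $\{v,v'\}^\perp$ has dimension at least four, so it contains a rational vector $z$ with $z\cdot z=1-u\cdot u$. Then $w=u+z$ is a rational unit vector with $v\cdot w=v'\cdot w=-1/8$.

Put $b=\frac23(v-w)$ and $b'=\frac23(v'-w)$. Applying Theorem \ref{T4}(iii) twice, we find
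$$f(v)-f(v')=\tfrac32\,(L(b)-L(b'))\cdot(v+w)+\tfrac32\,L(b')\cdot(v-v').$$
Here $|b-b'|=\frac23|v-v'|$ and $|v+w|\le2$. Since $L$ is bounded and, by Lemma \ref{L42}, uniformly continuous, $f$ is uniformly continuous.

\medskip
\emph{Case} 2. $n>6$.

Let $v,v'\in S_n(\Q)$ be linearly independent, and put $c=v\cdot v'$. As $1-c^2$ is a sum of four rational squares, $\Q^5$ contains two unit vectors with inner product $c$. By Witt's theorem, $v$ and $v'$ therefore lie in the span $U$ of six vectors of some frame.

The restriction of $f$ to the unit vectors of $U$ is a bounded frame function. By Case 1 and Lemma \ref{L41} it is a quadratic form. By density, this form has absolute value at most $\sup|f|$ on the real unit sphere of $U$. Hence
$$|f(v)-f(v')|\le2\sup|f|\cdot|v-v'|.$$
This inequality is trivial when $v'=\pm v$, so $f$ is uniformly continuous.

\medskip
Finally, a nonnegative frame function of weight $1$ takes its values in $[0,1]$, so it is a quadratic form. This form is nonnegative on a dense subset of $S_n(\R)$, and its trace is the weight of $f$. This proves the last assertion.
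\end{proof}

\end{document}
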